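\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amssymb,amsmath,amsthm,cite}
\newtheorem{propo}{Proposition}[section]
\newtheorem{lemma}[propo]{Lemma}
\newtheorem{thm}[propo]{Theorem}
\newtheorem{coro}[propo]{Corollary}
\def\E{\mathbb E}\def\P{\mathbb P}\def\C{\mathbb C}\def\R{\mathbb R}
\def\Z{\mathbb Z}\def\T{\mathbb T}\def\e{{\rm e}}\def\NS{{\rm NS}}
\def\Re{\operatorname{Re}}

\begin{document}
\title{Complex LASSO Attains the Shannon Exponent via Designed Measurement Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
With i.i.d.\ Gaussian measurements, the complex LASSO needs about $k\log(N/k)$ measurements to recover a $k$-sparse vector in $\C^N$, however small the noise is. With fewer, its noise sensitivity is infinite. Information theory asks only for about $k\log(N/k)/\log{\rm SNR}$ measurements. We show that this gap can be closed by changing the matrix alone. Let $n$ be the number of measurements, $\delta=n/N$ and $\rho=k/n$. For every $\eta>0$ and all $\rho\le\rho_\eta$, we construct matrices for which the unmodified LASSO has noise sensitivity at most $C_\eta\delta^{1-(1+\eta)\rho}$, uniformly in $\delta$ and in the distribution of the non-zero coefficients. No matrix and no estimator can replace $1+\eta$ by $1-\eta$. The proof rests on a second result, about Fourier measurements. For all $N$ and $k$ there is a random set of $O(k)$ frequencies from which basis pursuit recovers all signals on any given support of size $k$, with probability $0.99$. With $n\ge Ck$ frequencies, errors are amplified in $\ell_1$ by at most $C(N/k)^{Ck/n}$. The exponent in the first result is sharp, but the constants in both are very large.
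\end{abstract}

\begin{IEEEkeywords}
compressed sensing, complex-valued LASSO, noise sensitivity, partial Fourier matrices, channel capacity.
\end{IEEEkeywords}

\section{Introduction}

Compressed sensing asks how few measurements $y=As_o+w\in\C^n$ are needed to estimate a vector $s_o\in\C^N$ with $k$ non-zero entries. The standard estimator is the complex LASSO (c-LASSO),
\begin{equation}\label{eq:lasso}
\hat x\in\arg\min_x\ \tfrac12\|y-Ax\|_2^2+\lambda\|x\|_1,\qquad \|x\|_1=\sum_t|x_t|.
\end{equation}
Its noise-free version, complex basis pursuit (c-BP), minimizes $\|x\|_1$ subject to $Ax=y$. The performance of both is known exactly for Gaussian matrices. This paper asks how well they perform when the matrix may be chosen freely.

\subsection{Sparse recovery with generic matrices}
Let $\delta=n/N$ and $\rho=k/n$. Maleki, Anitori, Yang and Baraniuk \cite{MAYB} extended the real-valued theory of \cite{DoTa09,DMM} to complex signals. For i.i.d.\ Gaussian $A$ they found a curve $\rho_{SE}(\delta)$ above which c-BP fails and the noise sensitivity of c-LASSO is infinite. It satisfies
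\begin{equation}\label{eq:gauss}
\rho_{SE}(\delta)\sim 1/\log(1/\delta),\qquad \delta\to0 .
\end{equation}
Such curves are known to be universal over large classes of random matrices \cite{BLM,OT}, and they are also observed for many deterministic matrices \cite{MJGD}. It is therefore natural to read \eqref{eq:gauss} as the price of $\ell_1$ relaxation.

\subsection{The information-theoretic benchmark}
The support of $s_o$ carries about $k\log(N/k)$ nats, and one complex measurement conveys at most $\log(1+{\rm SNR})$ nats. Accurate recovery therefore needs roughly
\begin{equation}\label{eq:shannon}
n\ \ge\ \frac{k\log(N/k)}{\log(1+{\rm SNR})}
\end{equation}
measurements \cite{SBB,RG,PW}. In these terms, \eqref{eq:gauss} says that c-LASSO with a Gaussian matrix never extracts more than about one nat per measurement. At high SNR it misses \eqref{eq:shannon} by an unbounded factor. The question we address is whether this loss belongs to the estimator or to the matrix.

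\subsection{Notation}
We write $\langle a,b\rangle=a^*b$, and $x_S$ for the restriction of $x$ to $S$. Logarithms are natural. The letters $C,c$ denote positive absolute constants that may change from line to line, and $C_\eta,c_\eta$ may depend on $\eta$ only. A \emph{partial Fourier matrix} has entries $A_{\ell t}=n^{-1/2}\e^{-2\pi i\omega_\ell t/N}$, $t\in\Z_N$, where $\omega_1,\dots,\omega_n\in\Z_N$ need not be distinct.

In the \emph{asymptotic setting} of \cite{MAYB}, $\delta$ and $\rho$ are fixed, $N\to\infty$ and $n/N\to\delta$. We put $\epsilon=\rho\delta$ and $k=\epsilon N$. The entries of $s_o$ are i.i.d.: each is zero with probability $1-\epsilon$ and is otherwise drawn from a distribution $G$ on $\C\setminus\{0\}$. Thus the support is a Bernoulli$(\epsilon)$ set. The noise has i.i.d.\ $CN(0,\sigma^2)$ entries, and $A,s_o,w$ are independent. ``With high probability'' (w.h.p.) means with probability tending to one.

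\subsection{Performance criteria}
We use the two criteria of \cite{MAYB}, stated in probability and optimized over the matrix.

\subsubsection{Noise-free measurements}
Let $\rho^*(\delta)$ be the supremum of those $\rho\le1$ for which some sequence of matrices has the following property: for every $G$, c-BP returns $s_o$ w.h.p.

\subsubsection{Noisy measurements}
We require the columns of $A$ to have Euclidean norm at most one. The \emph{noise sensitivity} of a sequence of matrices and estimators is the infimum of the numbers $\beta$ such that, for every $G$ and every $\sigma>0$,
\[
\|\hat x-s_o\|_2^2/N\le \beta\sigma^2\quad\text{w.h.p.}
\]
Let $\NS^*(\delta,\rho)$ be its infimum over all matrices and all estimators, including estimators that know $G$ and $\sigma$. Let $\NS^{L}(\delta,\rho)$ be its infimum over all matrices when the estimator is \eqref{eq:lasso}, with $\lambda$ independent of $G$. All our upper bounds hold for every minimizer.

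\subsection{Contributions}
Our main result, Theorem \ref{thm:ns}, implies that
\[
\log\frac{\NS^L(\delta,\rho)}{\delta}\ \sim\ \log\frac{\NS^*(\delta,\rho)}{\delta}\ \sim\ \rho\log\frac1\delta
\qquad\text{as }\rho\to0,\ \ \rho\log\frac1\delta\to\infty .
\]
Throughout this regime the noise sensitivity of c-LASSO with a Gaussian matrix is infinite. With a designed matrix, c-LASSO attains \eqref{eq:shannon} with leading constant one when the SNR and $n/k$ are both large. It needs no weights, no post-processing and no knowledge of $G$.

The main ingredient is Theorem \ref{thm:fourier}. It shows that c-BP recovers a $k$-sparse signal from $O(k)$ Fourier samples, for every $N$ and with no assumption on the support or the phases. It also shows that $O(k+k\log(N/k)/\log\Lambda)$ samples suffice for an $\ell_1$ error amplification of $\Lambda$, for every $\Lambda$ above an absolute constant.

Finally, Proposition \ref{prop:pt} shows that no matrix lets c-BP reach the noise-free information-theoretic limit $\rho=1$.

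\subsection{Related work}
Decoders other than LASSO are known to pass the Gaussian curve. The optimal decoder has finite noise sensitivity for all $\rho<1$ \cite{WV}. Spatial coupling with Bayesian message passing reaches the same boundary \cite{KMSSZ,DJM}, and sparse superposition codes reach channel capacity \cite{JB}; these guarantees use knowledge of the signal distribution. Price and Woodruff \cite{PW} showed that $\Lambda$-approximate $\ell_2/\ell_2$ recovery needs $\Omega(k\log(N/k)/\log\Lambda)$ measurements. Their upper bound uses a special decoder and is larger by a factor $\log^*k$, which Corollary \ref{cor:l2} removes.

For $\ell_1$ methods, Huang \cite{Huang} showed that correlated Gaussian columns can move the phase transition, in a way that depends on the signs of the signal. Xu and Cho \cite{XC} raised it by combining non-isometric matrices with reweighting. For non-negative signals, $2k+1$ real measurements suffice \cite{DoTa05}. Barvinok, Lee and Novik \cite{BLN} used clusters of nearby vertices to build centrally symmetric polytopes with many faces. The buckets of nearly parallel columns used below are in the same spirit.

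For uniformly random frequencies, $O(k\log N)$ samples recover a fixed signal \cite{CRT,CP}, and $O(k\log(2\e N/k)\log 2k)$ samples give the restricted isometry property \cite{BIK}. At fixed $\delta$, random supports are recovered when $\rho\le c/\log(\e/\delta)$ \cite{Chen}. Prony's method and peeling decoders \cite{PR} work with $O(k)$ samples but do not minimize the $\ell_1$-norm. The factor $\log(N/k)$ is necessary if one matrix must work for $\ell_1$ minimization on \emph{all} supports \cite{LN}, or if the error amplification must be bounded \cite{DIPW}. Our results are consistent with both facts.

We borrow several ideas. Dual certificates that interpolate values and gradients come from super-resolution \cite{CFG}. Cut-and-project frequency sets were used for compressed sensing by Matei and Meyer \cite{MM}. Densities concentrated near rationals, whose Fourier coefficients are controlled by counting divisors, appear in Kaufman \cite{Kauf}. Treating a shrinking set of colliding coefficients with a shrinking number of samples is standard in sparse Fourier algorithms \cite{HIKP}. The robust null space property and the sorting argument in Lemma \ref{lem:gauss} are in \cite{FR}. Lemma \ref{lem:local} is a local form of the quotient property \cite{Woj}. The lower bound in Theorem \ref{thm:ns} is the usual capacity argument \cite{SBB,RG,PW}.

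\subsection{Organization of the paper}
Section \ref{sec:mat} constructs the matrices. Section \ref{sec:formal} states and discusses the results, and Section \ref{sec:proofs} proves them.

\section{The Measurement Matrices}\label{sec:mat}

\subsection{Multiscale Fourier matrices}\label{sec:multi}
We map $\Z_N$ into a torus by a random homomorphism. Most points of the support are then well separated, and $O(k)$ low frequencies resolve them. The remaining points need higher frequencies, and we keep only a thin subset of each higher band. The resulting aliasing is harmless if its second derivatives are smaller than the curvature of the certificate at the well-separated points. In dimension $16$, close pairs are rare enough for this to hold.

Let $\T=\R/\Z$. On $\T$ and $\T^{16}$, let $\|\cdot\|$ be the sup-distance to $0$. Fix a large absolute integer $j_0$. Given an integer $k\ge1$, put
\[
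K=2^{31j_0}k,\qquad M=K^{1/16},\qquad K_j=2^{-31j}K,
\]
and let $j_1$ be the largest $j$ with $K_j\ge1$. For $j_0\le j\le j_1$, draw $\theta_j$ independently and uniformly from $\T^{16}$, and define
\begin{align*}
E_j&=\{\tau\in\T:\ \|\tau-a/q\|\le2^{-61j}\text{ for some integers }a\text{ and }1\le q\le2^{6j}\},\\
\Gamma_j&=\{m\in\Z^{16}:\ |m|_\infty\le2^{3j}M,\ \ m\cdot\theta_j\in E_j\}.
\end{align*}
Independently, draw $g$ uniformly from the vectors in $\Z_N^{16}$ with $\gcd(g_1,\dots,g_{16},N)=1$. Set
\[
\Omega=\Big\{m\cdot g\bmod N:\ m\in\bigcup_j\Gamma_j\Big\},
\]
and replace $\Omega$ by the empty set if it has more than $K$ elements. We call $\Omega$ a \emph{block of order $k$}. A vector $v\in\C^N$ has \emph{spectrum in $\Omega$} if $v_t=\sum_{\omega\in\Omega}c_\omega\e^{2\pi i\omega t/N}$ for some coefficients $c_\omega$.

\begin{propo}\label{prop:block}
Let $S\subset\Z_N$ with $1\le|S|\le k$, and let $\Omega$ be a block of order $k$. There are random variables $\Delta(t)\in[0,1/2]$, $t\notin S$, with the following properties.
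\begin{itemize}
\item[(a)] $\P(\Delta(t)<u)\le u$ for every $t\notin S$ and $0<u\le1/2$.
\item[(b)] With probability at least $0.98$, for every $s\in\C^S$ with $\|s\|_\infty\le1$ there is a $v$ with spectrum in $\Omega$ such that $v_S=s$ and $|v_t|\le1-\Delta(t)$ for all $t\notin S$.
\end{itemize}
\end{propo}
\noindent The proof is in Section \ref{pf:block}.

\subsection{Concatenated matrices}\label{sec:concat}
To reach the sharp exponent we divide the columns into buckets and label the columns of each bucket by a spherical code. A few Fourier rows locate the occupied buckets. Most of the rows transmit the codewords. A few rows of very small weight resolve the rare buckets that hold several non-zero entries.

We work in the asymptotic setting. Let $C_1$ be the constant of Corollary \ref{cor:random} below plus one, and let $\rho_0$ be as in that corollary. Assume $\eta\le\min\{\rho_0,1/(8C_1+26)\}$ and $\rho\le\eta^2/17$. Define
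\begin{gather*}
Q=\epsilon^{-\rho},\qquad H=Q^\eta,\qquad \gamma_0=H^{-C_1},\qquad \alpha=\gamma_0/H^2,\qquad \kappa=Q^{-4},\\
D=\lfloor(1-3\eta)/\rho\rfloor,\qquad L=\lceil\epsilon^{\eta^2-1}\rceil,\qquad r_0=L^{-1/(2D-2)},\qquad r=\alpha r_0,\qquad R=2r_0/\alpha .
\end{gather*}
The construction is used when $Q\ge Q_0$, where $Q_0=Q_0(\eta)$ is large. Then $\epsilon^{\eta^2}\le Q^{-17}$, so $L\le1/\epsilon$. Also $(1-4\eta)/\rho\le D-1\le1/\rho$. It follows that
\begin{equation}\label{eq:params}
Q^{1/3}\le 1/r_0\le Q^{1/2}H^4,\qquad R\le1/2,\qquad r^2\ge Q^{-2}.
\end{equation}

For unit vectors in $\C^D$ let $d(u,u')=(1-|\langle u,u'\rangle|^2)^{1/2}$. This is a metric on projective space, and a ball of radius $a\le1$ has normalized measure $a^{2D-2}$. Let $u_\star$ be the first standard basis vector.

Start with a maximal $R$-separated set. It has at most $(2/R)^{2D-2}\le\alpha^2L$ points. Add points of the cap $\{d(u,u_\star)\le\alpha\}$ one at a time, each at distance at least $r$ from all earlier points, until there are $L$ points. This is possible because fewer than $L$ balls of radius $r$ have total measure less than $\alpha^{2D-2}$. The resulting codebook $U$ satisfies
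\begin{equation}\label{eq:code}
\min_{u\ne u'\in U}d(u,u')\ge r,\qquad \max_{\|v\|_2=1}\,\min_{u\in U}d(u,v)\le R,\qquad \frac1L\sum_{u\in U}d(u,u_\star)^2\le2\alpha^2 .
\end{equation}

We may assume that $L$ divides $N$: the at most $L$ leftover coordinates can each be measured by a row of their own, which has no asymptotic effect. Split the coordinates into $B=N/L$ buckets, and label the coordinates $t$ of each bucket bijectively by codewords $u_t\in U$. Define $\Phi:\C^N\to(\C^D)^B$ by $(\Phi x)_b=\sum_{t\in b}x_tu_t$. For $\xi\in(\C^D)^B$, let $\xi^1\in\C^B$ list the first entries of the vectors $\xi_b$. The \emph{concatenated matrix} is
\begin{equation}\label{eq:concat}
Ax=\big(A_0(\Phi x)^1,\ \ A_1\Phi x,\ \ \kappa A_2x\big).
\end{equation}
Here $A_i$ has $n_i$ rows, with $n_0=n_2=\lfloor\eta n\rfloor$ and $n_1=n-2n_0$. The matrix $A_0$ is the $n_0\times B$ partial Fourier matrix of Corollary \ref{cor:random}, with $(\epsilon,\rho)$ replaced by $(L\epsilon,\rho/\eta)$. For $i=1,2$, the matrix $A_i$ has independent real $N(0,1/n_i)$ entries.

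\section{Formal Analysis of c-BP and c-LASSO}\label{sec:formal}

\subsection{Recovery from Fourier samples}
The first result holds at every finite size.

\begin{thm}\label{thm:fourier}
There is an absolute constant $C$ with the following property. For all integers $1\le k\le N$ and $n\ge Ck$, there is a random $n\times N$ partial Fourier matrix $A$ such that, for every $S$ with $|S|\le k$, with probability at least $1-100^{-n/(Ck)}$,
\begin{equation}\label{eq:nsp}
\|h_S\|_1\le(1-\gamma)\|h_{S^c}\|_1+C\sqrt k\,\|Ah\|_2\qquad\text{for all }h\in\C^N,
\end{equation}
where $\gamma=C^{-1}(k/N)^{Ck/n}$. On this event, for every $s_o\in\C^N$, every $\zeta>0$ and every $w$ with $\|w\|_2\le\zeta$, c-LASSO with $\lambda=\zeta/\sqrt k$ satisfies
\begin{equation}\label{eq:l1}
\|\hat x-s_o\|_1\le C'(N/k)^{Ck/n}\big(\sqrt k\,\zeta+\|(s_o)_{S^c}\|_1\big),
\end{equation}
where $C'$ is absolute. If $w=0$, then c-BP satisfies \eqref{eq:l1} with $\zeta=0$, and so recovers every signal supported on $S$.
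\end{thm}
\noindent The proof is in Section \ref{pf:fourier}. In the asymptotic setting the matrix can be fixed, and the failure probability tends to zero.

\begin{coro}\label{cor:random}
There are absolute constants $\rho_0\in(0,1/4]$ and $C$ such that the following holds whenever $\rho\le\rho_0$ and $\epsilon=\rho\delta\le1/4$. There is a deterministic sequence of partial Fourier matrices for which a Bernoulli$(\epsilon)$ set $S$ satisfies \eqref{eq:nsp} w.h.p., with $k=\epsilon N$ and $\gamma=C^{-1}\epsilon^{C\rho}$.
\end{coro}
\begin{proof}
Apply Theorem \ref{thm:fourier} with sparsity $\lfloor3\epsilon N\rfloor$ and enlarge $C$. By Fubini's theorem, for large $N$ some fixed $A$ satisfies \eqref{eq:nsp} with probability at least $1/2$ for a Bernoulli$(2\epsilon)$ set. The family of sets $S$ violating \eqref{eq:nsp} is increasing. It is also invariant under cyclic shifts, because shifting $h$ preserves $\|Ah\|_2$.

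Friedgut and Kalai \cite[Theorem 2.1]{FK} proved the following for increasing families that are invariant under a transitive group. If the probability exceeds $a\in(0,1/2)$ at density $p$, then it exceeds $1-a$ at density $p+C\log(1/2a)/\log N$. So if the failure probability at density $\epsilon$ exceeded a fixed $a$ for infinitely many $N$, it would exceed $1/2$ at density $2\epsilon$, a contradiction.
\end{proof}

\subsection{Noise-free signal recovery}
\begin{propo}\label{prop:pt}
For every $\delta\in(0,1)$,
\[
\rho^*(\delta)\le\frac1{1+\sqrt{1-\delta}},
\]
while partial Fourier matrices achieve $\rho=\rho_0$.
\end{propo}
\noindent The second claim is Corollary \ref{cor:random}, and the first is proved in Section \ref{pf:pt}. The upper bound reads $\delta\ge2\epsilon-\epsilon^2$. This is also the Gaussian phase transition of the group LASSO in the limit of large groups \cite{DJoM}.

\subsection{Noise sensitivity}
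\begin{thm}\label{thm:ns}
For every $\eta\in(0,1)$ there are $\rho_\eta,c_\eta,C_\eta>0$ such that, for all $\delta\in(0,1)$ and $0<\rho\le\rho_\eta$,
\[
c_\eta\,\delta\big(\delta^{-(1-\eta)\rho}-1\big)\ \le\ \NS^*(\delta,\rho)\ \le\ \NS^L(\delta,\rho)\ \le\ C_\eta\,\delta^{1-(1+\eta)\rho}.
\]
\end{thm}
\noindent The proof is in Section \ref{pf:ns}. To compare with \eqref{eq:shannon}, let $X\sim G$ have a finite second moment, and put ${\rm SNR}=\rho\,\E|X|^2/\sigma^2$. This is the limit of $\E\|s_o\|_2^2/\E\|w\|_2^2$. The relative squared error of c-LASSO is then at most $C_\eta\delta^{-(1+\eta)\rho}/{\rm SNR}$ w.h.p. It tends to zero as ${\rm SNR}\to\infty$ provided that
\[
n\ \ge\ \max\Big\{\frac k{\rho_\eta},\ (1+2\eta)\frac{k\log(N/k)}{\log{\rm SNR}}\Big\}.
\]

\subsection{Discussion}
\subsubsection{Approximately sparse signals}
The same tools give the $\ell_2/\ell_2$ guarantee studied in \cite{PW}.
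\begin{coro}\label{cor:l2}
For all $1\le k\le N$ and $n\ge Ck$, there are a random $A\in\C^{n\times N}$ and a convex program with input $As_o$ such that, for every $s_o$, with probability at least $3/4$ the output satisfies
\[
\|\hat x-s_o\|_2\le C(N/k)^{Ck/n}\min_{|S|\le k}\|(s_o)_{S^c}\|_2 .
\]
\end{coro}
\noindent The proof is in Section \ref{pf:l2}.

\subsubsection{Limitations}
Our constants are far too large for practical use. Theorem \ref{thm:ns} identifies the exponent only to first order as $\rho\to0$, and its matrices are not pure Fourier matrices. For Fourier matrices we bound the $\ell_1$ error, with a constant factor lost in the exponent. We do not determine $\rho^*(\delta)$.

\section{Proofs of the Main Results}\label{sec:proofs}

\subsection{Proof of Proposition \ref{prop:block}}\label{pf:block}
In this proof the constants $C$ do not depend on $j_0$, which is chosen last.

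\emph{Step 1: the embedding.} Let $\iota(t)=tg/N\in\T^{16}$. The gcd condition makes $\iota$ an injective homomorphism. We claim that
\begin{equation}\label{eq:pair}
\P(\|\iota(t)\|\le a)\le2(3a)^{16}\qquad(t\ne0,\ a>0).
\end{equation}
Let $t$ have order $q$, and suppose first that $g$ is uniform on all of $\Z_N^{16}$. Then $\iota(t)$ is uniform on $(q^{-1}\Z/\Z)^{16}$. The event $0<\|\iota(t)\|\le a$ is empty if $a<1/q$, and otherwise has probability at most $(2a+1/q)^{16}\le(3a)^{16}$. The gcd condition has probability at least $1-\sum_{p\ge2}p^{-16}\ge1/2$, and conditioning on it gives \eqref{eq:pair}.

Put $X=\iota(S)$ and $\Delta(t)=\frac12\min\{1,M^2\,{\rm dist}(\iota(t),X)^2\}$. By \eqref{eq:pair}, $\P(\Delta(t)<u)\le C(k/K)u^8$. This proves (a) for large $j_0$.

The set $E_j$ has measure at most $2\cdot2^{-61j}2^{12j}$, and $m\cdot\theta_j$ is uniform for $m\ne0$. Hence
\[
\E|\Gamma_j\setminus\{0\}|\le(3\cdot2^{3j}M)^{16}\cdot2\cdot2^{-49j}=C2^{-j}K .
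\]
For large $j_0$, therefore, $|\bigcup_j\Gamma_j|\le K$ with probability at least $0.99$.

\emph{Step 2: assigning a scale to each point.} Let $r_j=2^{-2j}/M$ and $X_{j_0}=X$. Let $X_{j+1}$ consist of those $a\in X_j$ for which at least one of the following holds:
\begin{itemize}
\item[(i)] $\|a-a'\|\le2r_j$ for some $a'\in X\setminus\{a\}$;
\item[(ii)] $\|a-a'-l\theta_j\|\le2r_j$ for some $a'\in X_j$ (possibly $a'=a$) and some integer $0<|l|\le2\cdot2^{62j}$.
\end{itemize}
Note that $r_j^{16}=2^{-32j}/K$. By \eqref{eq:pair}, the expected number of $a\in X$ satisfying (i) is at most $Ck^2r_j^{16}\le C2^{-j}K_j$. The set $X_j$ is independent of $\theta_j$, and $l\theta_j$ is uniform. So, given any $X_j$ with $|X_j|\le K_j$, the expected number of points satisfying (ii) is at most $CK_j^22^{62j}r_j^{16}=C2^{-j}K_j$. Markov's inequality gives
\[
\P\big(|X_j|\le K_j,\ |X_{j+1}|>K_{j+1}\big)\le C2^{-j}.
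\]
We have $|X|\le K_{j_0}$ and $K_{j_1+1}<1$. Hence, for large $j_0$, the set $X_{j_1+1}$ is empty with probability at least $0.99$.

From now on assume both events of probability $0.99$. The sets $Y_j=X_j\setminus X_{j+1}$ then partition $X$. Attach to each $a\in Y_j$ the closed cube $B_a=\{x:\|x-a\|\le r_j\}$. Since (i) fails for $a\in Y_j$, all these cubes are disjoint.

\emph{Step 3: approximating bump functions.} For smooth $f$ on $\T^{16}$ let
\[
\|f\|_{(p)}=\max_{|\nu|\le p}M^{-|\nu|}\sup|\partial^\nu f| .
\]
Let $\psi(z)=\exp(-|z|_2^2/(1-|z|_2^2))$ for $|z|_2<1$, and $\psi=0$ elsewhere on $\R^{16}$. Then $\psi$ is smooth, $\psi(0)=1$, $\nabla\psi(0)=0$, and $1-\psi(z)\ge|z|_\infty^2$ for $|z|_\infty\le1$.

Take coefficients $(\alpha_a,\beta_a)\in\C\times\C^{16}$, $a\in X$, all of whose entries have modulus at most one. For $a\in Y_j$ and $x\in B_a$ put
\[
f_j(x)=(\alpha_a+\beta_a\cdot z)\,\psi(2^{2j}z),\qquad z=M(x-a),
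\]
and let $f_j=0$ elsewhere. Then $\|f_j\|_{(p)}\le C2^{2jp}$ for $p\le7$. We construct a trigonometric polynomial $v_j$, linear in the coefficients and with frequencies in $\Gamma_j$, such that
\begin{equation}\label{eq:approx}
\|v_j-f_j\|_{(2)}\le C2^{-j}.
\end{equation}

Fix a smooth probability density $\phi$ supported in $[-1,1]$, and define
\[
F_j(\tau)=2^{-6j}\sum_{q=1}^{2^{6j}}\frac1q\sum_{a\in\Z}2^{61j}\phi\big(2^{61j}(\tau-a/q)\big).
\]
This function on $\T$ is supported in $E_j$. Its Fourier coefficients are
\[
c_l=\hat\phi(2^{-61j}l)\;2^{-6j}\,\#\{1\le q\le2^{6j}:\ q\mid l\}.
\]
In particular $c_0=1$. An integer $l\neq0$ has at most $C|l|^{1/62}$ divisors, and $|\hat\phi(\tau)|\le\min\{1,C|\tau|^{-67}\}$. Therefore
\[
\max_{0<|l|\le2^{62j}}|c_l|\le C2^{-5j},\qquad \sum_{|l|>2^{62j}}|c_l|\le C2^{61j}2^{-66j}=C2^{-5j}.
\]
Let $\tilde f_j=\sum_lc_lf_j(\cdot+l\theta_j)$. Since (ii) fails on $Y_j$, the translates with $|l|\le2^{62j}$ have disjoint supports. Thus
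\[
\|\tilde f_j-f_j\|_{(2)}\le C2^{-5j}\|f_j\|_{(2)}\le C2^{-j}.
\]

Next fix a smooth $\chi$ supported in $[-1,1]^{16}$ and equal to one near $0$. Let $P_j$ be the Fourier multiplier $\chi(m/(2^{3j}M))$. It is convolution over $\R^{16}$ with a dilate of a fixed Schwartz function that has integral one and vanishing higher moments. So $\|P_jf\|_{(2)}\le C\|f\|_{(2)}$ for all $f$, and Taylor's formula gives
\[
\|P_jf_j-f_j\|_{(2)}\le C(2^{-3j})^5\|f_j\|_{(7)}\le C2^{-j}.
\]
Hence $v_j=P_j\tilde f_j$ satisfies \eqref{eq:approx}. Its Fourier coefficient at $m$ is $\chi(m/(2^{3j}M))F_j(m\cdot\theta_j)\hat f_j(m)$, which vanishes outside $\Gamma_j$.

\emph{Step 4: exact interpolation.} Put $f=\sum_jf_j$ and $v=\sum_jv_j$. By \eqref{eq:approx} and linearity, for arbitrary coefficients,
\[
\|v-f\|_{(2)}\le\vartheta\,\|(\alpha,\beta)\|_\infty,\qquad\vartheta=C2^{-j_0}.
\]
We have $(f(a),M^{-1}\nabla f(a))=(\alpha_a,\beta_a)$. So the linear map $(\alpha,\beta)\mapsto(v(a),M^{-1}\nabla v(a))_{a\in X}$ is within $\vartheta$ of the identity in the $\ell_\infty$ operator norm. For $\vartheta\le1/2$ we can therefore choose coefficients of modulus at most $2$ such that $v(a)=s_a$ and $\nabla v(a)=0$ for all $a\in X$. Here we index $s$ by $X$. For this choice, $\|v-f\|_{(2)}$, $|\alpha_a-s_a|$ and $|\beta_a|_\infty$ are all at most $2\vartheta$.

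Outside the cubes, $|v|\le2\vartheta\le1/2$ for large $j_0$. On $B_a$ with $a\in Y_j$, Taylor's formula gives
\[
v-f=s_a-\alpha_a-\beta_a\cdot z+O(\vartheta|z|_\infty^2).
\]
Writing $\psi$ for $\psi(2^{2j}z)$, we obtain
\[
v=s_a\psi+(s_a-\alpha_a-\beta_a\cdot z)(1-\psi)+O(\vartheta|z|_\infty^2).
\]
Since $|z|_\infty^2\le1-\psi$, for large $j_0$ this gives
\[
|v|\le\psi+C\vartheta(1-\psi)\le1-\tfrac12(1-\psi)\le1-\tfrac12|z|_\infty^2 .
\]
The vector $(v(\iota(t)))_{t\in\Z_N}$ has spectrum in $\Omega$, and it satisfies (b). \hfill$\Box$

\subsection{Proof of Theorem \ref{thm:fourier}}\label{pf:fourier}
We may assume that $S$ is non-empty. Let $K=2^{31j_0}\cdot2k$ and $J=\lfloor n/(2K)\rfloor$. Then $J\ge n/(4K)$ once $n\ge2K$. Draw $2J$ independent blocks of order $2k$ and reserve $K$ rows of $A$ for each. All unused rows get frequency $0$. Call a block \emph{good} for a set if the event in Proposition \ref{prop:block}(b) holds for that set.

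Let $I$ index those of the first $J$ blocks that are good for $S$. Then
\[
\P(|I|<J/2)\le2^J(0.02)^{J/2}\le2^{-J}.
\]
Put $u=2^{-8}(k/N)^{4/J}$. Let $S'$ be the set of $t\notin S$ such that $\Delta_i(t)<u$ for at least $J/4$ indices $i\le J$. By part (a) of the proposition and independence,
\[
\E|S'|\le N2^Ju^{J/4}=2^{-J}k .
\]
So $|S'|\le k$ except with probability $2^{-J}$. The last $J$ blocks are independent of $S'$. Let $I'$ index those of them that are good for $S\cup S'$. Altogether, with probability at least $1-3\cdot2^{-J}$, we have $|I|,|I'|\ge J/2$. This is the stated probability when $C$ is large.

Fix $h$, and let $s$ be the vector of phases of $h_S$. For $i\in I$, take the vector $v^{(i)}$ of the proposition that equals $s$ on $S$. For $i\in I'$, take the one that equals $s$ on $S$ and $0$ on $S'$. Set
\[
v=\frac1{2|I|}\sum_{i\in I}v^{(i)}+\frac1{2|I'|}\sum_{i\in I'}v^{(i)} .
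\]
Then $v_S=s$, and $|v_t|\le1/2$ on $S'$. For $t\notin S\cup S'$, at least half of the $i\in I$ have $\Delta_i(t)\ge u$, so $|v_t|\le1-u/4$.

By Parseval's identity, $v^{(i)}=A^*z^{(i)}$, where $z^{(i)}$ is supported on the rows of block $i$ and $\|z^{(i)}\|_2^2\le n$. These supports are disjoint, so $v=A^*z$ with $\|z\|_2^2\le n/J\le4K$. Therefore
\[
\|h_S\|_1=\Re\langle z,Ah\rangle-\Re\langle v_{S^c},h_{S^c}\rangle\le2\sqrt K\|Ah\|_2+(1-u/4)\|h_{S^c}\|_1 ,
\]
which proves \eqref{eq:nsp}.

Now let $h=\hat x-s_o$. Comparing the objective \eqref{eq:lasso} at $\hat x$ and at $s_o$ gives
\begin{equation}\label{eq:basic}
\tfrac12\|Ah\|_2^2+\lambda\big(\|\hat x\|_1-\|s_o\|_1\big)\le\zeta\|Ah\|_2 .
\end{equation}
The triangle inequality and \eqref{eq:nsp} give
\begin{equation}\label{eq:growth}
\|\hat x\|_1-\|s_o\|_1\ge\gamma\|h_{S^c}\|_1-C\sqrt k\|Ah\|_2-2\|(s_o)_{S^c}\|_1 .
\end{equation}
Put $Y=\sqrt k\zeta+\|(s_o)_{S^c}\|_1$. Together these inequalities yield $\frac14\|Ah\|_2^2+\lambda\gamma\|h_{S^c}\|_1\le C\lambda Y$. Since $k\lambda\le Y$, both $\gamma\|h_{S^c}\|_1$ and $\sqrt k\|Ah\|_2$ are at most $CY$. One more use of \eqref{eq:nsp} proves \eqref{eq:l1}. For c-BP, use \eqref{eq:growth} with $Ah=0$ and $\|\hat x\|_1\le\|s_o\|_1$. \hfill$\Box$

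\subsection{Proof of Proposition \ref{prop:pt}}\label{pf:pt}
Let $G$ be uniform on the unit circle, and suppose that c-BP succeeds w.h.p. Let $S$ be the support, $s=(s_o)_S$, and let $\Pi$ be the orthogonal projection onto the range of $A^*$. Fix $a>0$ and put $Y=(\Pi_{SS}+aI)^{-1}$.

When $s_o$ is a minimizer, there is a $v=\Pi v$ with $v_S=s$ and $\|v\|_\infty\le1$. Let $P$ be the matrix of rows of $\Pi$ indexed by $S$. Then $s=Pv$ and $PP^*=\Pi_{SS}$, so
\[
s^*Ys=v^*P^*(PP^*+aI)^{-1}Pv\le N .
\]
In all cases $s^*Ys\le N/a$. Averaging over the phases gives $\E\operatorname{tr}Y=\E\,s^*Ys\le N+o(N)$.

For each $t$ let $\pi_t(S)=\Pi_{tt}-\Pi_{tS}Y\Pi_{St}\ge0$. Since $\Pi^2=\Pi$,
\[
\sum_t\pi_t(S)=\operatorname{tr}\Pi-\operatorname{tr}(Y\Pi_{SS})\le n-|S|+a\operatorname{tr}Y .
\]
For $t\in S$, the Schur complement formula gives $Y_{tt}=1/(a+\pi_t(S\setminus\{t\}))$. The event $t\in S$ is independent of $S\setminus\{t\}$. By this and the Cauchy--Schwarz inequality,
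\[
\E\operatorname{tr}Y=\frac\epsilon{1-\epsilon}\,\E\sum_{t\notin S}\frac1{a+\pi_t(S)}\ \ge\ \frac{\epsilon(1-\epsilon)N^2}{aN+n-\epsilon N+a\,\E\operatorname{tr}Y}.
\]
Letting $N\to\infty$ and then $a\to0$ gives $\epsilon(1-\epsilon)\le\delta-\epsilon$. Hence $\epsilon\le1-\sqrt{1-\delta}$, which is the claim. \hfill$\Box$

\subsection{Proof of Theorem \ref{thm:ns}}\label{pf:ns}
We first prove two lemmas. The first is a standard estimate for Gaussian matrices.

\begin{lemma}\label{lem:gauss}
Let $\Psi$ be an $m\times BD$ matrix with i.i.d.\ $N(0,1/m)$ entries, and let $0<\eta<1$. Fix $T\subset\{1,\dots,B\}$ with $|T|D\le(1-\eta)m$, and an integer $1\le k'\le B$ with $k'(D+\log(\e B/k'))\le\eta^2m/256$. With probability at least $1-2\e^{-\eta^2m/256}$, every $\xi\in(\C^D)^B$ satisfies
\[
\|\xi\|_2\le C_\eta(\|\Psi\xi\|_2+\vartheta),\qquad\|\Psi\xi\|_2\le3(\|\xi\|_2+\vartheta),\qquad\text{where }\ \vartheta=\frac1{\sqrt{k'}}\sum_{b\notin T}\|\xi_b\|_2 .
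\]
\end{lemma}
\begin{proof}
By \cite[Theorem II.13]{DS}, the singular values of $p\le m$ fixed columns of $\Psi$ lie within $\sqrt{p/m}+a$ of $1$, except with probability $2\e^{-ma^2/2}$. Take $a=\eta/8$ and a union bound over the sets $I$ of $k'$ indices. With the stated probability, every submatrix $\Psi_{T\cup I}$ has its singular values in $[\eta/8,3]$.

Sort the $b\notin T$ by decreasing $\|\xi_b\|_2$, and cut the list into groups $I_1,I_2,\dots$ of size $k'$. Then $\sum_{i\ge2}\|\xi_{I_i}\|_2\le\vartheta$. So $\|\xi-\xi_{T\cup I_1}\|_2\le\vartheta$ and $\|\Psi(\xi-\xi_{T\cup I_1})\|_2\le3\vartheta$, and both inequalities follow.
\end{proof}

The second lemma concerns a single bucket. Distinct codewords can have correlation about $1-r^2/2$, so a null space inequality alone would amplify errors by $r^{-2}$. The covering property of $U$ improves this to $R/r^2$, which is close to $1/r$. This saves a factor of two in the exponent.

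\begin{lemma}\label{lem:local}
Let $U$ satisfy the first two conditions of \eqref{eq:code} with $r\le R\le1/2$. Put $\Lambda=18R/r^2$ and $\Phi x=\sum_{u\in U}x_uu$. Let $x,\hat x\in\C^U$ and $\xi=\Phi(\hat x-x)$. Let $I$ be the support of $x$ if it has at least two elements, and $I=\emptyset$ otherwise. Then we can write $\hat x=x'+h'$, where
\[
\Phi h'=0,\qquad\|x'-x\|_1\le\Lambda\|\xi\|_2,\qquad\|\hat x\|_1-\|x'\|_1\ge\frac{r^2}{12}\|h'\|_1-2\|h'_I\|_1 .
\]
\end{lemma}
\begin{proof}
Write $a=\|\xi\|_2$. If $\|\hat x-x\|_1\le\Lambda a$, take $x'=\hat x$. So assume $\|\hat x-x\|_1>\Lambda a$, and note that $\Lambda\ge18/R$.

By the covering property,
\begin{equation}\label{eq:polar}
\max_{u\in U}|\langle v,u\rangle|\le1\quad\Longrightarrow\quad\|v\|_2^2\le\frac1{1-R^2}\le1+2R^2 .
\end{equation}
By duality, $\min\{\|f\|_1:\Phi f=\xi'\}$ is the maximum of $\Re\langle v,\xi'\rangle$ over these $v$. In particular it is at most $2\|\xi'\|_2$, for every $\xi'\in\C^D$.

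\emph{Case 1: $x$ does not have exactly one non-zero entry.} Then $x$ vanishes outside $I$. Take $x'=x+f$, where $\Phi f=\xi$ and $\|f\|_1\le2a$. We have $\|h'\|_1\ge8a$, so
\[
\|\hat x\|_1-\|x'\|_1\ge\|h'\|_1-2\|h'_I\|_1-2\|f\|_1\ge\tfrac12\|h'\|_1-2\|h'_I\|_1 .
\]

In the remaining cases $x$ has a single non-zero entry $\mu$, at a codeword $u_0$. After multiplying by a phase, $\mu>0$. Let $x'$ have the least $\ell_1$-norm among the solutions of $\Phi x'=\mu u_0+\xi$.

\emph{Case 2: $a>R\mu$.} Here $\|x'\|_1\le2(\mu+a)\le3a/R$, so $\|x'-x\|_1\le4a/R$ and $\|h'\|_1\ge14a/R$. Hence
\[
\|\hat x\|_1-\|x'\|_1\ge\|h'\|_1-2\|x'\|_1\ge\tfrac12\|h'\|_1 .
\]

\emph{Case 3: $a\le R\mu$.} For any $z$ with $\Phi z=\mu u_0+\xi$, put ${\cal E}(z)=\|z\|_1-\Re\langle u_0,\Phi z\rangle$. Separation gives ${\cal E}(z)\ge\frac{r^2}2\sum_{u\ne u_0}|z_u|$. Also $|z_{u_0}-\mu|\le a+\sum_{u\ne u_0}|z_u|$. Therefore
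\begin{equation}\label{eq:excess}
\|z-x\|_1\le a+4{\cal E}(z)/r^2 .
\end{equation}
Let $v$ be a dual optimizer for $x'$, and put $\tau=1-\Re\langle v,u_0\rangle\ge0$. By \eqref{eq:polar}, $\|v-u_0\|_2^2\le2R^2+2\tau$. Thus
\[
{\cal E}(x')=-\mu\tau+\Re\langle v-u_0,\xi\rangle\le\sqrt2Ra+\sqrt{2\tau}\,a-\mu\tau\le\sqrt2Ra+\frac{a^2}{2\mu}\le2Ra .
\]
With $z=x'$, \eqref{eq:excess} gives $\|x'-x\|_1\le\Lambda a/2$. With $z=\hat x$, it gives
\[
\|\hat x-x\|_1\le\Lambda a/2+4r^{-2}(\|\hat x\|_1-\|x'\|_1).
\]
Since $\Lambda a<\|\hat x-x\|_1$, we conclude that $\|h'\|_1\le\frac32\|\hat x-x\|_1\le12r^{-2}(\|\hat x\|_1-\|x'\|_1)$.
\end{proof}

\begin{proof}[Proof of the upper bound]
Take $\eta$ and $\rho$ as in Section \ref{sec:concat}. Write $a\lesssim b$ for $a\le C_\eta b$. Let $\zeta=\sigma\sqrt{2n}$, $\lambda=\zeta/\sqrt k$ and $h=\hat x-s_o$. We have $\|w\|_2\le\zeta$ w.h.p. We shall show that w.h.p.
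\begin{equation}\label{eq:goal}
\|h\|_2\lesssim Q^{1/2}H^{4C_1+12}\,\zeta .
\end{equation}
Since $Q=\rho^{-\rho}\delta^{-\rho}\le2\delta^{-\rho}$, this proves the upper bound with $(8C_1+24)\eta$ in place of $\eta$, which suffices.

The matrices below have columns of norm at most $2$ w.h.p., by the Gaussian singular value bound quoted above. On the exceptional event we use the zero matrix. Dividing $A$ by $2$ is equivalent to doubling $\sigma$ and rescaling $\lambda$, so the normalization costs only a constant factor.

Suppose first that $Q<Q_0(\eta)$. Stack $\lfloor n/2\rfloor$ rows from Corollary \ref{cor:random} on $\lceil n/2\rceil$ Gaussian rows. Then \eqref{eq:nsp} holds with $1/\gamma\lesssim1$. By \eqref{eq:basic} and \eqref{eq:growth}, $\|Ah\|_2\lesssim\zeta$ and $\|h\|_1\lesssim\sqrt k\zeta$. Lemma \ref{lem:gauss} with $D=1$, $T=\emptyset$ and $k'=\lfloor c_\eta k\rfloor$ now gives $\|h\|_2\lesssim\zeta$.

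From now on $Q\ge Q_0$, and $A$ is the matrix \eqref{eq:concat}. In this case the implied constants do not depend on $Q_0$, which we take large compared with them.

\emph{Step 1: the good event.} Let $S$ be the support of $s_o$. Let $T$ be the set of buckets that contain exactly one element of $S$, and let $S_0$ be the set of elements of $S$ that share their bucket with another. We have $\E|S_0|\le k(L-1)\epsilon\le kQ^{-17}$. By \eqref{eq:code} and the law of large numbers, w.h.p.
\begin{equation}\label{eq:E0}
|S|=(1+o(1))k,\qquad|S_0|\le\kappa^4k,\qquad\sum_{t\in S}d(u_t,u_\star)^2\le4\alpha^2k .
\end{equation}
The set $T$ is a Bernoulli set of density at most $L\epsilon$, and \eqref{eq:nsp} passes to subsets. Moreover $C^{-1}(L\epsilon)^{C\rho/\eta}\ge C^{-1}H^{-C}\ge\gamma_0$. So Corollary \ref{cor:random} gives, w.h.p.,
\begin{equation}\label{eq:E1}
\|f_T\|_1\le(1-\gamma_0)\|f_{T^c}\|_1+C\sqrt k\|A_0f\|_2\qquad(f\in\C^B).
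\end{equation}

Take $k'=\lfloor k/H^2\rfloor$. Then
\[
k'\big(D+\log(\e N/k')\big)\le(1+o(1))\,nH^{-2}\big(1+\log(\e H^2Q)\big),
\]
which is below $\eta^2n_2/256$ for large $Q_0$. Also $|T|D\le(1-\eta)n_1$ and $|S|\le(1-\eta)n_2$. Apply Lemma \ref{lem:gauss} to $A_1$ with the set $T$, and to $A_2$ with $D=1$ and the set $S$. W.h.p., for all $\xi\in(\C^D)^B$ and $f\in\C^N$,
\begin{gather}
\|\xi\|_2\lesssim\|A_1\xi\|_2+\frac H{\sqrt k}\sum_{b\notin T}\|\xi_b\|_2,\label{eq:E2}\\
\|f\|_2\lesssim\|A_2f\|_2+\frac H{\sqrt k}\|f_{S^c}\|_1,\qquad\|A_2f\|_2\lesssim\|f\|_2+\frac H{\sqrt k}\|f\|_1 .\label{eq:E3}
\end{gather}

Finally, let $w_2$ be the noise in the last $n_2$ rows, and put $p=A_2^*w_2$. Given $w_2$, the entries of $p$ are independent. Their real and imaginary parts are centered Gaussians, with variance at most $\sigma^2$ w.h.p. Such a Gaussian $X$ satisfies $\E(|X|-a)_+^2\le\sigma^2\e^{-a^2/(2\sigma^2)}$. For large $N$ we have $\lambda^2\ge\sigma^2/\rho$ and $n\ge\epsilon N=Q^{-1/\rho}N$. So, by Chebyshev's inequality, w.h.p.
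\[
\sum_t(|p_t|-Q\lambda)_+^2\le5N\sigma^2\e^{-Q^2/(8\rho)}\le\kappa^2\zeta^2 .
\]
Consequently
\begin{equation}\label{eq:E4}
|\langle w_2,A_2f\rangle|\le Q\lambda\|f\|_1+\kappa\zeta\|f\|_2\qquad(f\in\C^N).
\end{equation}
The rest of the proof is deterministic and holds for all values of the non-zero coefficients.

\emph{Step 2: the error at the level of buckets.} Put
\[
\xi=\Phi h,\qquad W=\sum_{b\notin T}\sum_{t\in b}|h_t|,\qquad V=\sum_{b\in T}\sum_{t\in b\setminus S}|h_t| .
\]
Then $\|\xi^1_{T^c}\|_1\le\sum_{b\notin T}\|\xi_b\|_2\le W$ and $\|h_{S^c}\|_1\le V+W$.

Let $b\in T$ contain $t\in S$. By separation,
\[
\sum_{t'\in b}|\hat x_{t'}|-\frac{r^2}2\sum_{t'\in b\setminus S}|h_{t'}|\ \ge\ |\langle u_t,(\Phi\hat x)_b\rangle|\ \ge\ |s_{o,t}|-|\xi_b^1|-d(u_t,u_\star)\|\xi_b\|_2 .
\]
On the other buckets we use the triangle inequality. Summing over all buckets and using \eqref{eq:E0},
\[
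\|\hat x\|_1-\|s_o\|_1\ge W+\frac{r^2}2V-\|\xi_T^1\|_1-2\alpha\sqrt k\|\xi\|_2-2\|h_{S_0}\|_1 .
\]
We bound the three negative terms by \eqref{eq:E1}, \eqref{eq:E2} and \eqref{eq:E3}:
\begin{align*}
\|\xi_T^1\|_1&\le(1-\gamma_0)W+C\sqrt k\|Ah\|_2,\\
\alpha\sqrt k\|\xi\|_2&\lesssim\sqrt k\|Ah\|_2+(\gamma_0/H)W,\\
\|h_{S_0}\|_1\le\kappa^2\sqrt k\|h\|_2&\lesssim\sqrt k\|Ah\|_2+\kappa^2H(V+W).
\end{align*}
We have $\kappa^2H\le Q^{-7}$, while $\gamma_0,r^2\ge Q^{-2}$. For large $Q_0$ it follows that
\[
\|\hat x\|_1-\|s_o\|_1\ge\tfrac12\gamma_0W-C_\eta\sqrt k\|Ah\|_2 .
\]
Now \eqref{eq:basic} gives $\|Ah\|_2\lesssim\zeta$ and $W\lesssim\sqrt k\zeta/\gamma_0$. By \eqref{eq:E2} and $|T|\le2k$,
\begin{equation}\label{eq:xi}
\|\xi\|_2+\frac1{\sqrt k}\sum_b\|\xi_b\|_2\lesssim H\zeta/\gamma_0 .
\end{equation}

\emph{Step 3: the error inside the buckets.} Apply Lemma \ref{lem:local} in every bucket. This gives $\hat x=x'+h'$ with $\Phi h'=0$ and
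\begin{equation}\label{eq:gain}
\|\hat x\|_1-\|x'\|_1\ge\frac{r^2}{12}\|h'\|_1-2\|h'_{S_0}\|_1 .
\end{equation}
The vector $f=x'-s_o$ has $\ell_1$-norm at most $\Lambda\|\xi_b\|_2$ on bucket $b$. By \eqref{eq:xi} and \eqref{eq:E3},
\[
\|f\|_2+\|A_2f\|_2\lesssim Z,\qquad\text{where }\ Z=\frac{\Lambda H^2\zeta}{\gamma_0}=\frac{36\,\zeta}{\alpha^4r_0}.
\]
By \eqref{eq:params}, $\zeta\le Z\le36\,Q^{1/2}H^{4C_1+12}\zeta\le Q\zeta$. Since $h=f+h'$, it remains to show that $\|h'\|_2\lesssim Z$.

We have $Ah'=(0,0,\kappa A_2h')$. Comparing the objective \eqref{eq:lasso} at $\hat x$ and at $x'$ therefore gives
\[
\tfrac12\kappa^2\|A_2h'\|_2^2+\lambda\big(\|\hat x\|_1-\|x'\|_1\big)\le\kappa\Re\langle w_2-\kappa A_2f,\ A_2h'\rangle .
\]
Insert \eqref{eq:gain}, \eqref{eq:E4} and the bound $\lambda\|h'_{S_0}\|_1\le\kappa^2\zeta\|h'\|_2$. The result is
\[
\tfrac12\kappa^2\|A_2h'\|_2^2+\lambda\Big(\frac{r^2}{12}-\kappa Q\Big)\|h'\|_1\le3\kappa^2\zeta\|h'\|_2+\kappa^2\|A_2f\|_2\|A_2h'\|_2 .
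\]
By \eqref{eq:E3}, $\zeta\|h'\|_2\lesssim\zeta\|A_2h'\|_2+H\lambda\|h'\|_1$. Both $\kappa Q$ and $\kappa^2H$ are at most $r^2/Q$. So for large $Q_0$,
\[
\kappa^2\|A_2h'\|_2^2+\lambda r^2\|h'\|_1\lesssim\kappa^2Z\|A_2h'\|_2 .
\]
Hence $\|A_2h'\|_2\lesssim Z$ and
\[
\frac H{\sqrt k}\|h'\|_1\lesssim\frac{H\kappa^2Z^2}{r^2\zeta}\le Z .
\]
A last use of \eqref{eq:E3} gives $\|h'\|_2\lesssim Z$, and \eqref{eq:goal} follows.
\end{proof}

\begin{proof}[Proof of the lower bound]
Assume $\rho\le1/2$, and let ${\cal H}$ be the binary entropy function. We have $p\log(1/p)\le{\cal H}(p)\le p\log(\e/p)$. So there is an $a=a(\eta)\in(0,1)$ such that
\[
{\cal H}(\epsilon)-{\cal H}(a\epsilon)\ge(1-\eta/2)\,\epsilon\log(1/\epsilon)\qquad\text{for all }\epsilon\le1/2 .
\]
Let $G$ be the point mass at $\mu>0$, where $\rho\mu^2/\sigma^2=\epsilon^{-(1-\eta)\rho}-1$.

Suppose that some estimator has $\|\hat x-s_o\|_2^2\le a\epsilon\mu^2N/4$ w.h.p. Rounding its entries to $\{0,\mu\}$ then makes at most $a\epsilon N$ errors w.h.p. By Fano's inequality,
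\[
I(s_o;y\mid A)\ge N\big({\cal H}(\epsilon)-{\cal H}(a\epsilon)\big)-o(N)\ge(1-\eta/2)\,k\log(1/\epsilon)-o(N).
\]
On the other hand, given $A$, the covariance of $As_o$ has trace at most $\epsilon\mu^2N$. The capacity formula for the Gaussian channel gives
\[
I(s_o;y\mid A)\le n\log\Big(1+\frac{\epsilon\mu^2N}{n\sigma^2}\Big)=(1-\eta)\,k\log(1/\epsilon)+o(N).
\]
This is a contradiction. Hence
\[
\NS^*\ge\frac{a\epsilon\mu^2}{4\sigma^2}=\frac a4\,\delta\big(\epsilon^{-(1-\eta)\rho}-1\big),
\]
and $\epsilon\le\delta$ completes the proof.
\end{proof}

\subsection{Proof of Corollary \ref{cor:l2}}\label{pf:l2}
Stack $\lfloor n/2\rfloor$ rows from Theorem \ref{thm:fourier} on $\lceil n/2\rceil$ Gaussian rows, and multiply the columns by independent random signs. The signs affect neither \eqref{eq:nsp} nor Lemma \ref{lem:gauss}. Let $S$ index the $k$ largest entries of $s_o$, and put $w=A(s_o)_{S^c}$. Then $\E\|w\|_2^2=2\|(s_o)_{S^c}\|_2^2$, so $\|w\|_2\le5\|(s_o)_{S^c}\|_2$ with probability at least $0.92$.

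Let $\tau=C\sqrt k$ be the coefficient in \eqref{eq:nsp}. Let $\hat x$ minimize $\|x\|_1+2\tau\|As_o-Ax\|_2$, and put $h=\hat x-(s_o)_S$. Comparing the objective at $\hat x$ and at $(s_o)_S$, and using \eqref{eq:nsp}, gives
\[
\gamma\|h_{S^c}\|_1+\tau\|Ah\|_2\le4\tau\|w\|_2 .
\]
Hence $\|Ah\|_2\le4\|w\|_2$ and $\|h\|_1\le C\sqrt k\|w\|_2/\gamma$.

Let $Q'=(N/k)^{k/n}$. Apply Lemma \ref{lem:gauss} with $D=1$, $T=\emptyset$, $\eta=1/2$ and $k'=\lfloor ck/Q'\rfloor$. With probability at least $0.9$ it gives
\[
\|h\|_2\le C\|Ah\|_2+C\sqrt{Q'/k}\,\|h\|_1 .
\]
If $k'=0$, this inequality follows from $\|h\|_2\le\|h\|_1$ instead. Combining the bounds proves the corollary. \hfill$\Box$

\section{Conclusions}
With Gaussian measurements, c-LASSO breaks down at about one nat per measurement. With designed measurements and small $\rho$, its noise sensitivity is finite at every undersampling ratio and has, to first order, the same exponent as that of the best possible estimator. Rows of the discrete Fourier matrix already give exact recovery from $O(k)$ samples. It remains open to find the exact curve $\rho^*(\delta)$, to decide whether Fourier matrices attain the sharp exponent, and to obtain these gains at practical problem sizes.

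\end{document}
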